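\documentclass[conference,a4paper]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\supp}{\mathrm{Supp}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title{A Short Proof of the Sphere-Packing Bound for Linear Locally Repairable Codes over Binary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Zhang and Lin proved an explicit upper bound on the dimension of a binary $[n,k,d]$ linear locally repairable code (LRC) with $d\ge5$, locality $2\le r\le\frac n2-2$, and arbitrary local repair groups. Their proof solves a relaxed optimization problem by analyzing its derivatives. We give a short, self-contained proof with no optimization and no differentiation. After counting syndromes, it uses only the Cauchy--Schwarz inequality, $1+t\le e^t$, and $e^3<2^5$. The hypothesis $r\le\frac n2-2$ is not needed, and the same argument works over every finite field.
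\end{abstract}

\section{Introduction}
In a locally repairable code (LRC) with locality $r$, each symbol of a codeword is determined by at most $r$ of the other symbols. Such codes let a storage system rebuild a failed node cheaply, and a basic question is how large the dimension $k$ can be for a given length $n$, distance $d$ and locality $r$. The Singleton-like bound of Gopalan et al.~\cite{GHSY} ignores the alphabet. The bound of Cadambe and Mazumdar~\cite{CM} accounts for it, but involves the optimal dimensions of unrestricted codes, which are unknown in general.

Sphere packing gives explicit bounds. Goparaju and Calderbank~\cite{GC} used it for binary codes with $r=2$ and disjoint local repair groups. Wang, Zhang and Lin~\cite{WZL17} allowed general $r$ and overlapping groups. Their main result \cite[Theorem~6]{WZL17} states that a binary linear LRC with $d\ge5$ and $2\le r\le\frac n2-2$ satisfies
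\begin{equation}\label{eqMain}
k\le\frac{rn}{r+1}-\min\Bigl\{\log_2\bigl(1+\frac{rn}{2}\bigr),\frac{rn}{(r+1)(r+2)}\Bigr\}.
\end{equation}
The bound also appears in their journal paper~\cite{WZL19}. Codes whose dimension is the largest integer allowed by \eqref{eqMain} are constructed in \cite{WZL17,MG,ZTYL}. Roth~\cite{Roth} developed the asymptotic form of the method, and a recent account of the case of disjoint groups is given in~\cite{FS}.

The proof of \eqref{eqMain} in \cite{WZL17} shortens the code, computes the size of a ball by the MacWilliams identity, and arrives at an integer optimization problem. This is relaxed to the minimization of
\begin{equation*}
f(l)=l+\log_2\Bigl(1+\frac{(2n-l(r+1))(2n-l(r+2))}{2l}\Bigr).
\end{equation*}
The laborious step is to prove that $f$ is concave. The numerator of $f''$ is a quartic in $l$ with coefficients depending on $n$ and $r$, and its sign is found from its first and third derivatives and its values at two endpoints. The hypothesis $r\le\frac n2-2$ comes from one of these endpoints.

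We know of no other proof of \eqref{eqMain}. Our comparison is with the text of \cite{WZL17}, as we have not consulted the proof printed in \cite{WZL19}.

\subsection{Main Idea and Contribution}
We prove \eqref{eqMain} for all $r\ge2$ (Theorem~\ref{thmMain}) without minimizing any function. Suppose that $l=\frac{n}{r+1}+x$ local parity checks cover the coordinates, and that $m$ further checks define the code. Compared with disjoint groups, the $x$ extra checks multiply the number of syndromes by $2^x$, while the overlaps reduce the number of error patterns that we can pack.

The key observation is that, unless the second term of \eqref{eqMain} already gives the result, the packing inequality itself forces $m\ge5$, and the number of patterns falls by a factor of at most $(1+x/m)^3$. This factor is at most $2^x$, so the overlaps cannot help.

The minimal cover, the restriction to coordinates covered once, and the use of convexity to count pairs are all ideas of \cite{WZL17}. Splitting a parity check matrix into local and global rows is also standard (see, e.g., \cite{GXY,MG}). The new part is the comparison just described, which replaces both the optimization problem and the analysis of $f$.

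\subsection{Organization}
The complete proof consists of a counting lemma in Section~II and the comparison in Section~III. Section~IV, which is not needed for \eqref{eqMain}, treats other fields and other distances. Section~V contains closing remarks.

\section{Counting Syndromes of LRCs}
Write $[n]=\{1,\dots,n\}$, and let $\supp(\vec v)$ be the set of nonzero positions of a vector $\vec v$. Let $\mathcal C$ be an $[n,k,d]$ binary linear LRC with locality $r$. A \emph{local parity check} is a word of $\mathcal C^\bot$ of weight at most $r+1$. Locality means that the supports of these words cover $[n]$.

\begin{definition}
Following \cite{WZL17}, an $\mathcal L$-cover is a set $\{\vec h_1,\dots,\vec h_l\}$ of local parity checks whose supports cover $[n]$, and which is minimal under inclusion with this property. The private set $P_j$ consists of the coordinates that lie in $\supp(\vec h_j)$ and in none of the other $l-1$ supports.
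\end{definition}

Fix an $\mathcal L$-cover. The private sets are disjoint, and they are nonempty by minimality. Put
\begin{equation*}
r_j=|P_j|-1\ge0,\qquad R=\sum_{j=1}^l r_j,\qquad m=n-k-l.
\end{equation*}

\begin{lemma}\label{lemCount}
We have $l\ge\frac n{r+1}$, $m\ge0$, and
\begin{equation}\label{eqCover}
R\ge 2n-l(r+2).
\end{equation}
If $d\ge5$, then also
\begin{equation}\label{eqPack}
\sum_{j=1}^l\binom{r_j+1}{2}\le 2^m-1.
\end{equation}
\end{lemma}
\begin{proof}
The $R+l$ private coordinates are covered once, and all other coordinates at least twice. Hence
\begin{equation*}
l(r+1)\ge 2n-(R+l)\ge n,
\end{equation*}
which gives \eqref{eqCover} and $l\ge\frac n{r+1}$.

Each $\vec h_j$ has a private coordinate, so $\vec h_1,\dots,\vec h_l$ are linearly independent. Extend them to a basis of $\mathcal C^\bot$ by $m\ge0$ further vectors, and compute syndromes in this basis.

Let $S$ consist of $\vec 0$ and all vectors of weight $2$ supported within a single private set. These vectors are orthogonal to every $\vec h_j$, so their syndromes take at most $2^m$ values. The syndromes are distinct, since otherwise $\mathcal C$ would contain a nonzero word of weight at most $4$. Thus $1+\sum_j\binom{r_j+1}{2}=|S|\le2^m$.
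\end{proof}

\section{The Explicit Bound for $d\ge5$}
\begin{theorem}\label{thmMain}
Every $[n,k,d]$ binary linear LRC with $d\ge5$ and locality $r\ge2$ satisfies \eqref{eqMain}.
\end{theorem}
\begin{proof}
Put $a=\frac n{r+1}$ and $x=l-a\ge0$, so that $\frac{rn}{r+1}-k=m+x$. If $m+x\ge\frac{ra}{r+2}$, then \eqref{eqMain} holds. We may therefore assume
\begin{equation}\label{eqAssume}
(r+2)(m+x)<ra,
\end{equation}
and it remains to prove $\frac{rn}2\le 2^{m+x}-1$.

By \eqref{eqCover} and \eqref{eqAssume},
\begin{equation}\label{eqR}
R\ge ra-(r+2)x>(r+2)m.
\end{equation}
Since $\binom{r_j+1}{2}\ge r_j$, the inequality \eqref{eqPack} gives $2^m-1\ge R>4m$. This fails for $m=0,\dots,4$, so $m\ge5$. As $e^3<2^5$, the number $\lambda=1+x/m\ge1$ satisfies
\begin{equation}\label{eqLambda}
\lambda^3\le e^{3x/m}\le2^x.
\end{equation}

Using \eqref{eqR}, and $a>m$ from \eqref{eqAssume}, we have
\begin{equation*}
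ra\le R+(r+2)x\le\lambda R,\qquad l=a+x\le\lambda a.
\end{equation*}
Together with the Cauchy--Schwarz inequality $R^2/l\le\sum_j r_j^2$, these give
\begin{equation}\label{eqChain}
\begin{split}
\frac{rn}{2}=\frac12\Bigl(ra+\frac{(ra)^2}{a}\Bigr)
&\le\frac{\lambda^3}{2}\Bigl(R+\frac{R^2}{l}\Bigr)\\
&\le\lambda^3\sum_{j=1}^l\binom{r_j+1}{2}.
\end{split}
\end{equation}
By \eqref{eqPack} and \eqref{eqLambda}, the last expression is at most $2^x(2^m-1)\le2^{m+x}-1$.
\end{proof}

\section{Other Fields and Distances}
\subsection{Bound for $q$-ary Linear LRCs}
Sphere-packing bounds for $q$-ary LRCs are already treated in \cite{WZL19} (see also \cite{FS}). We include the following statement to show that the proof above carries over, and make no claim of priority for it.

\begin{proposition}
An $[n,k,d]$ linear LRC over $\mathbb F_q$ with $d\ge5$ and locality $r\ge2$ satisfies \eqref{eqMain} with $\log_2(1+\frac{rn}2)$ replaced by $\log_q(1+(q-1)\frac{rn}2)$.
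\end{proposition}
\begin{proof}
Each pair of coordinates in $P_j$ is the support of exactly $q-1$ vectors orthogonal to $\vec h_j$. Using these vectors in $S$, Lemma~\ref{lemCount} holds with \eqref{eqPack} replaced by
\begin{equation*}
(q-1)\sum_{j=1}^l\binom{r_j+1}{2}\le q^m-1.
\end{equation*}
As before, we may assume \eqref{eqAssume}. Then \eqref{eqR} gives $q^m-1>4m(q-1)$. This forces $m\ge5$ for $q=2$, $m\ge3$ for $q=3$, and $m\ge2$ with $q^m>8(q-1)\ge24$ for $q\ge4$. In every case $q^m>24>e^3$, so $\lambda^3\le q^x$. The derivation of \eqref{eqChain} is unchanged, and it yields
\begin{equation*}
(q-1)\frac{rn}2\le q^x(q^m-1)\le q^{m+x}-1.\qedhere
\end{equation*}
\end{proof}

\subsection{Bounds for General $d$}
Return to the binary case. The count in Lemma~\ref{lemCount} also gives the intermediate bounds of \cite{WZL17}, which Section~III bypasses. Let $S$ now consist of all vectors of weight at most $\frac{d-1}2$ that vanish outside the private sets and have even weight on each of them. Their number is
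\begin{equation*}
\Phi_l(r_1,\dots,r_l)=\sum_{i_1+\dots+i_l\le\lfloor\frac{d-1}4\rfloor}\ \prod_{j=1}^l\binom{r_j+1}{2i_j},
\end{equation*}
where the $i_j$ are nonnegative integers. They are again orthogonal to every $\vec h_j$ and have distinct syndromes, so
\begin{equation}\label{eqGeneral}
n-k\ge l+\log_2\Phi_l(r_1,\dots,r_l).
\end{equation}
For disjoint groups of size $r+1$ we have $l=\frac n{r+1}$ and $r_j=r$, and \eqref{eqGeneral} is \cite[Corollary~3]{WZL17}. For arbitrary groups we obtain the following.

\begin{proposition}\label{propOpt}
Let $M$ be the minimum of $l+\log_2\Phi_l(r_1,\dots,r_l)$ over all integers with $\frac n{r+1}\le l\le\frac{2n}{r+2}$, $0\le r_j\le r$ and $\sum_j r_j=2n-l(r+2)$, where $\min\emptyset=\infty$. Every $[n,k,d]$ binary linear LRC with locality $r$ satisfies $n-k\ge\min\{M,\frac{2n}{r+2}\}$.
\end{proposition}
\begin{proof}
If the $\mathcal L$-cover has $l>\frac{2n}{r+2}$, use $n-k\ge l$. Otherwise \eqref{eqCover} allows us to decrease the $r_j$ until their sum is $2n-l(r+2)\ge0$. This does not increase $\Phi_l$, so \eqref{eqGeneral} gives $n-k\ge M$.
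\end{proof}

In \cite[Theorem~5]{WZL17} the conclusion is stated as $n-k\ge M$, the other term being absorbed by taking $l=\frac{2n}{r+2}$ and all $r_j=0$. This choice is admissible when $(r+2)\mid 2n$, and then the two statements agree. In general the term cannot be dropped. The $[5,1,5]$ repetition code has locality at most $4$, and for $r=4$ the only admissible point is $l=1$, $r_1=4$, so that $M=1+\log_2 11>4=n-k$. This does not affect \eqref{eqMain}, which already contains the extra term.

\section{Conclusions}
The bound \eqref{eqMain} follows from one count of syndromes and one comparison: either the redundancy is at least $\frac{2n}{r+2}$, or the extra checks in an overlapping cover cost at least as much as the overlaps save. No upper limit on $r$ is required. It would be interesting to apply the same comparison to the higher terms of \eqref{eqGeneral}, in order to obtain sharper explicit bounds for $d\ge9$.

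\end{document}
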